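\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Geometric RSK correspondence and log-gamma polymers\\ in all five Baik--Rains symmetry classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric RSK correspondence is known to preserve volume on unrestricted, symmetric and persymmetric matrices. We compute its Jacobian, for matrices of every size, on the two remaining Baik--Rains classes: the centrosymmetric and the doubly symmetric matrices. The output consists of geometric domino patterns. In general the Jacobian is not constant, but it factorizes once the volume is divided by the product of the weights in one quadrant, or by its square root. We deduce a duplication formula for log-gamma polymers: in either class the shape vector has the same law as in a model with less symmetry whose parameters are shifted by $1/2$ in blocks. This gives the law of the shape in terms of Whittaker functions, and a contour integral for the Laplace transform of the centrosymmetric partition function.
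\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The geometric RSK (gRSK) correspondence of Kirillov \cite{ki} and Noumi and Yamada \cite{ny} encodes a positive matrix by partition functions of non-intersecting paths. Corwin, O'Connell, Sepp\"al\"ainen and Zygouras \cite{cosz} used it to solve the log-gamma polymer of \cite{se} in terms of Whittaker functions. O'Connell, Sepp\"al\"ainen and Zygouras \cite{osz} then found the mechanism: the map preserves the volume $\prod dw_{ij}/w_{ij}$, and it carries $\sum 1/w_{ij}$ to the exponent in Givental's integral formula. They proved the same for symmetric matrices, and proposed to study gRSK under symmetry constraints as Baik and Rains \cite{br} had done for classical RSK.

Directed paths between opposite corners of a square have a symmetry group of order four, generated by the two diagonal reflections. Its five subgroups give the five classes of \cite{br}. The unrestricted and symmetric classes are treated in \cite{osz}; for later work on the symmetric polymer see \cite{bbc,bw,ims,lou}. The persymmetric class was settled by Bisi, O'Connell and Zygouras \cite{boz}, and arrays of other shapes are studied in \cite{nz,bz}. There remain the \emph{centrosymmetric} matrices, which are invariant under a half turn, and the \emph{doubly symmetric} matrices, which are invariant under both reflections. At zero temperature these are solved by domino tableaux and their $2$-quotients \cite{br,fr}, which depend on parities of integers. To our knowledge neither class has been solved at positive temperature.

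In this paper we treat both. Let $\eta(W)$ be the product of the entries in the north-east quadrant of $W$. We show the following.

(a) On centrosymmetric matrices, gRSK carries $\eta^{-1}\prod dw/w$ to a measure which, given the shape, is a product of explicit measures on the two output patterns (Theorem \ref{jc}). Without the factor $\eta^{-1}$ the product property fails already for $3\times3$ matrices. On doubly symmetric matrices the corresponding factor is $\eta^{-1/2}$ (Theorem \ref{jd}).

(b) In both classes the log-gamma polymer has the same shape distribution as a polymer with less symmetry (Theorem \ref{dup}). For example, let $n,m$ be even and let $W$ be an $n\times m$ centrosymmetric matrix for which the variables $2/w_{ij}$, $i\le n/2$, are i.i.d.\ Gamma$(2\theta)$. Its partition function has the same law as that of a matrix with \emph{independent} entries whose reciprocals are gamma distributed, with parameters
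\[
\begin{pmatrix}\theta+\frac12&\theta\\ \theta&\theta+\frac12\end{pmatrix}
\]
in the four quadrants.

(c) The law of the shape is explicit in both classes (Corollary \ref{wm}). The Laplace transform of the centrosymmetric partition function is a contour integral against the Sklyanin measure (Theorem \ref{lap}).

Thus the Jacobian of gRSK and the law of the shape are now known in all five classes. We do not carry out an asymptotic analysis, and we do not obtain a contour integral in the doubly symmetric class.

The paper is organized as follows.

$\bullet$ Section \ref{s2} fixes notation and states the results of \cite{osz} that we use.

$\bullet$ Section \ref{s3} describes gRSK relative to an arbitrary chain of intervals.

$\bullet$ Sections \ref{s4} and \ref{s5} compute the two Jacobians.

$\bullet$ Section \ref{s6} proves the duplication formula and gives the Whittaker measures.

$\bullet$ Section \ref{s7} derives the Laplace transform.

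\section{Patterns and Whittaker functions}\label{s2}

Let $W=(w_{ij})\in(\R_{>0})^{n\times m}$ and put
\[
p=n\wedge m,\qquad k=\fl{n/2},\qquad \ell=\fl{m/2},\qquad N=\fl{nm/2},\qquad
\eta(W)=\prod_{i\le k,\ j>m-\ell}w_{ij}.
\]
We write $C_j$ for the product of column $j$, and $\Pi(W)$ for the product of all entries. Besides the transpose $W^t$ we use the anti-transpose $W^*=(w_{n+1-j,m+1-i})$ and the half turn $W^\circ=(W^t)^*$. The matrix is \emph{persymmetric} if $W=W^*$, \emph{centrosymmetric} if $W=W^\circ$, and \emph{doubly symmetric} if both hold.

Paths take steps $(1,0)$ and $(0,1)$, and the weight of a family of paths is the product of the entries it visits. For $r\le p$ let $\Delta_r$ be the total weight of families of $r$ disjoint paths from $(1,1),\dots,(1,r)$ to $(n,m-r+1),\dots,(n,m)$, and let $\Delta_0=1$. Then $Z=\Delta_1$ is the polymer partition function and $\Delta_p=\Pi(W)$. The \emph{shape} of $W$ is the vector $x$ with $x_r=\Delta_r/\Delta_{r-1}$. It is unchanged by transposition \cite[\S3]{osz} and, by reversing paths, by the half turn.

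A \emph{pattern} of height $h\ge p$ is a positive array $P=(z_{ij})$, $1\le i\le h$, $1\le j\le i\wedge p$. Its shape is its last row. Put $\Delta_{ir}=z_{i1}\cdots z_{ir}$ and $\rho_i=\Delta_{i,i\wedge p}$, with empty products equal to $1$, and
\[
\F_s(P)=\frac s{z_{pp}}+\sum_{i,j}\frac{z_{i-1,j}+z_{i+1,j+1}}{z_{ij}} .
\]
Throughout, terms containing an entry outside the pattern are omitted. Following \cite{osz}, set
\begin{equation}\label{psi}
\Psi_{\lambda;s}(x)=\int\prod_{i=1}^h(\rho_i/\rho_{i-1})^{-\lambda_i}\,e^{-\F_s(P)}\prod_{i<h}\prod_j\frac{dz_{ij}}{z_{ij}},
\end{equation}
the integral being over patterns of shape $x$, with $s>0$ if $h>p$. For $h=p$ and $s=0$ this is the $GL(p,\R)$-Whittaker function.

Let $\mathcal X$ be the set of pairs $(P,Q)$ of patterns with heights $m,n$ and a common shape. Put $\E=\F_0(P)+\F_1(Q)$ if $n\ge m$, and $\E=\F_1(P)+\F_0(Q)$ otherwise. Jacobians are taken in absolute value and, unless we say otherwise, in logarithmic variables. On a class of matrices with symmetry, $dw/w$ is the product of $dw_{ij}/w_{ij}$ over one representative of each orbit of entries.

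\begin{thm}[{\cite[\S\S3--5]{osz}}]\label{osz}
Let row $i$ of $P$ be the shape of the first $i$ columns of $W$, and row $i$ of $Q$ the shape of its first $i$ rows.

{\rm(a)} The map $W\mapsto(P,Q)$ is a diffeomorphism onto $\mathcal X$ with Jacobian $1$, and $\E(P,Q)=\sum_{i,j}1/w_{ij}$.

{\rm(b)} On symmetric matrices, $W\mapsto P$ is a diffeomorphism onto the patterns of height $n$, with Jacobian $1$. Moreover $\F_{1/2}(P)=\frac12\sum_{i,j}1/w_{ij}$, and $D:=\prod_iw_{ii}=4^{-k}\prod_ix_i^{(-1)^{i+1}}$.
\end{thm}

\section{Geometric RSK along a chain of intervals}\label{s3}

The material in this section is close to known results, but we need it in a specific form. Let $M=M(W)$ be the upper triangular $m\times m$ matrix in which $M_{ij}$ is the total weight of paths from $(1,i)$ to $(n,j)$. For an interval $K=[a,b]$ and $s\ge a$ put
\[
\sigma_r(K;s)=\det M[a,\dots,a+r-2,s\,;\,b-r+1,\dots,b],\qquad \Delta_r(K)=\sigma_r(K;a+r-1),
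\]
and $\Delta_0(K)=1$. By the Lindstr\"om--Gessel--Viennot (LGV) lemma, for $r\le|K|\wedge n$ the minor $\Delta_r(K)$ is the partition function $\Delta_r$ of the submatrix with columns $K$. We call the shape of that submatrix the shape of $K$.

Just beyond this range, we have $\sigma_{|K|+1}(K;s)=0$ because the first column vanishes, and
\begin{equation}\label{edge}
\sigma_{n+1}(K;s)=\Delta_n(K)\one_{s=b}\qquad\text{if }|K|>n .
\end{equation}
Indeed, if $s<a+n$ a row is repeated, and if $s>b$ a row vanishes. If $a+n\le s<b$, then $n+1$ disjoint paths would have to meet the line $i+j=b$, which has at most $n$ vertices. If $s=b$ the minor is $C_b\Delta_n([a,b-1])=\Delta_n(K)$.

A \emph{chain} is a sequence of intervals $K_1\subset\dots\subset K_m=[1,m]$ with $|K_i|=i$. It defines a pattern $P$ whose $i$th row is the shape of $K_i$, and then $\rho_i/\rho_{i-1}$ is the product of the column added at step $i$. A chain of intervals of rows defines $Q$ in the same way. For $i<h$, the terms of $\F_1$ which contain $z_{ij}$ are $A_{ij}/z_{ij}+B_{ij}z_{ij}$, where
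\[
A_{ij}=z_{i-1,j}+z_{i+1,j+1}+\one_{i=j=p},\qquad B_{ij}=\frac1{z_{i+1,j}}+\frac1{z_{i-1,j-1}} .
\]
The geometric Bender--Knuth involution $\mathsf t_i$ of \cite{ki,osz} replaces each $z_{ij}$ in row $i$ by $A_{ij}/(B_{ij}z_{ij})$. It has Jacobian $1$ and, acting on either pattern, preserves $\E$.

\begin{lem}\label{flip}
If two chains differ only in $K_i$, their patterns are related by $\mathsf t_i$.
\end{lem}
\begin{proof}
Let $K=K_{i+1}=[a,b]$. The two choices of $K_i$ are $K'=[a,b-1]$ and $K''=[a+1,b]$, and $K_{i-1}=[a+1,b-1]$. For $r\le i\wedge n$, the Desnanot--Jacobi identity applied to $\Delta_{r+1}(K)$ gives
\begin{equation}\label{dj}
\Delta_r(K')\Delta_r(K'')=\Delta_{r+1}(K)\Delta_{r-1}(K_{i-1})+\Delta_r(K)\Delta_r(K_{i-1})
=A_{ir}\Delta_{i+1,r}\Delta_{i-1,r-1}.
\end{equation}
The cases $r=i$ and $r=n$ of the last equality use the boundary values above. Divide by the same identity for $r-1$ and use $B_{ir}=A_{i,r-1}/(z_{i+1,r}z_{i-1,r-1})$; for $r=1$ use $B_{i1}=1/z_{i+1,1}$. This gives $z'_{ir}z''_{ir}=A_{ir}/B_{ir}$.
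\end{proof}

\begin{prop}\label{chains}
Theorem \ref{osz} holds with $P$ and $Q$ defined by arbitrary chains.
\end{prop}
\begin{proof}
Record a chain by the word of length $m-1$ which says, going down from $K_m$, whether the left or the right endpoint is removed. Changing a single $K_i$ either swaps two adjacent distinct letters or changes the last letter. These moves connect all words, so Lemma \ref{flip} applies.
\end{proof}

For $r\le d=|K|\wedge n$ define the vector $L_r(K)=(\sigma_r(K;s)/\Delta_r(K))_{a\le s\le m}$. Let $L(W)$ be the lower unitriangular $m\times p$ matrix with columns $L_r([1,m])$. Write $e_s$ for the unit vectors, so that $L_1(\{a\})=e_a$.

\begin{lem}\label{rec}
Let $x,x^-,x^+$ be the shapes of $K=[a,b]$, $K^-=[a-1,b]$ and $K^+=[a,b+1]$. In the coordinates $s\ge a$,
\begin{align}
L_r(K^-)&=L_{r-1}(K)+\frac{x_r}{x_r^-}L_r(K), && r\le|K^-|\wedge n,\label{left}\\
L_r(K^+)&=L_r(K)+\frac{x^+_{r+1}}{x_r}L_{r+1}(K^+), && r\le d.\label{right}
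\end{align}
In \eqref{left} undefined terms are omitted, and coordinate $a-1$ of $L_r(K^-)$ is $\one_{r=1}$. In \eqref{right} we have $L_{d+1}(K^+)=e_{b+1}$; if $d=n$ this is a convention, and $x^+_{d+1}$ is read as $1$.
\end{lem}
\begin{proof}
For $r=1$, \eqref{left} is immediate. For $r\ge2$ it is the three-term Pl\"ucker relation
\[
\sigma_r(K^-;s)\Delta_{r-1}(K)=\sigma_{r-1}(K;s)\Delta_r(K^-)+\sigma_r(K;s)\Delta_{r-1}(K^-).
\]
Jacobi's identity for the last two rows and the first and last columns of $\sigma_{r+1}(K^+;s)$ reads
\[
\sigma_r(K^+;s)\Delta_r(K)-\sigma_r(K;s)\Delta_r(K^+)=\sigma_{r+1}(K^+;s)\Delta_{r-1}(K).
\]
This is \eqref{right}, with \eqref{edge} supplying the case $r=n$.
\end{proof}

Thus for every chain $L(W)$ is a Laurent polynomial in the entries of $P$. Let $Y=Y(W)$ be the $m\times n$ matrix in which $Y_{si}$ is the total weight of paths from $(1,s)$ to $(n+1-i,m)$. Note that $Y(W^*)=Y(W)^t$. The next identity is a form of \cite[(3.93)]{ny} and of the down-the-middle isometry of Dauvergne and Syed \cite{ds}.

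\begin{lem}\label{gauss}
For $r\le p$ we have $\det Y[1,\dots,r-1,s;1,\dots,r]=\sigma_r([1,m];s)$, and
\[
Y=L(W)\diag(x)L(W^*)^t .
\]
\end{lem}
\begin{proof}
By LGV the two minors count families of $r$ paths with the same sources. In both cases the paths occupy the $r$ vertices of the line $i+j=n+m+1-r$. After that they are forced, and they cover the corner beyond this line. So the minors agree. The second claim is then the Gauss decomposition of $Y$.
\end{proof}

Suppose $n\ge m$, and let $R=\{m-\ell+1,\dots,m\}$ and $R'=\{n-k+1,\dots,n-k+\ell\}$. The minor $\det Y[R;R']$ counts a single family of paths, which fills the north-east quadrant. Writing $x_S=\prod_{r\in S}x_r$, the Cauchy--Binet formula gives
\begin{equation}\label{cb}
\eta(W)=\sum_{S\subset[1,m],\ |S|=\ell}x_S\,\det L(W)[R;S]\,\det L(W^*)[R';S].
\end{equation}
This plays the part of the colour-to-spin property of domino insertion \cite{sw}.

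\section{Centrosymmetric input matrix}\label{s4}

In Sections \ref{s4}--\ref{s6}, unless stated otherwise, $P(W)$ is defined by the \emph{centred chain}
\[
K_{m+2-2a}=[a,m+1-a],\qquad K_{m+1-2a}=[a,m-a],
\]
and $Q(W)=P(W^*)$. Row $i$ of a pattern of height $h$ is called \emph{even} or \emph{odd} according to the parity of $h-i$. So the even rows are the shapes of the central strips of $W$.

Let $\iota$ be the product of the commuting involutions $\mathsf t_i$ over the odd rows. By Lemma \ref{flip}, the half turn acts on the output by $(P,Q)\mapsto(\iota P,\iota Q)$. A \emph{domino pattern} is a fixed point of $\iota$. Its even rows are arbitrary, and its odd entries are $z_{ij}=\sqrt{A_{ij}/B_{ij}}$. This lifts the description of domino tableaux by Berenstein and Kirillov \cite{bk}. Define a function of the even rows by
\begin{equation}\label{f}
f(P)=\prod_{i\text{ an odd row}}\Big(\rho_{i+1}\prod_jB_{ij}\Big)^{-1/2}.
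\end{equation}

\begin{thm}\label{jc}
Let $n,m\ge1$. A matrix is centrosymmetric if and only if $P$ and $Q$ are domino patterns. The map from centrosymmetric matrices to the even entries $z$ of $(P,Q)$, with the shape counted once, is a diffeomorphism onto $(\R_{>0})^{\ce{nm/2}}$ with Jacobian
\[
J=\frac{2^N}{\eta(W)f(P)f(Q)} .
\]
Equivalently, it carries $\eta^{-1}\,dw/w$ to $2^{-N}f(P)f(Q)\,dz/z$.
\end{thm}

\begin{proof}
Everything but the value of $J$ follows from Proposition \ref{chains} and the action of the half turn. Counting dimensions shows that $(P,Q)$ has $N$ odd entries.

\emph{Step 1: reformulation.} Put $\Theta_i=\prod_{r\le i\wedge p}\Delta_{ir}$. For an odd row $i$ of a domino pattern, \eqref{dj} gives $B_{ir}=\Delta_{i,r-1}^2/(\Delta_{i+1,r}\Delta_{i-1,r-1})$. Also $\rho_i^2=\rho_{i-1}\rho_{i+1}$, since mirror columns have equal products. Hence
\[
\rho_{i+1}\prod_jB_{ij}=\frac{\Theta_i^2}{\Theta_{i+1}\Theta_{i-1}}\cdot\frac{\rho_{i+1}^{\one_{i<p}}}{\rho_{i-1}^{\one_{i\le p}}} .
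\]
The product over the odd rows telescopes, using $\Theta_1=\rho_1$, to
\[
f^{-2}=\rho_p^{\one_{h-p\text{ even}}}\ \Theta_h\prod_{\text{odd rows}}\Theta_i^2\prod_{\text{even rows}}\Theta_i^{-2}.
\]
Let $O(P)$ be the product of $2\Delta_{ir}$ over all odd entries of $P$. Let $\Omega(W)$ be the Jacobian of the quantities $\Delta_{ir}$ in the even rows (not their logarithms) with respect to the $\log w_{ij}$. The theorem is then equivalent to
\begin{equation}\label{om}
\Omega(W)=c(W)O(P)O(Q),\qquad c(W)=\frac{\sqrt{\Pi(W)\Pi_0(W)}}{\eta(W)} .
\end{equation}
Here $\Pi_0$ is the product over the central $p\times p$ square if $n-m$ is even, and $\Pi_0=1$ otherwise.

For $W=(a)$, $(a\ a)$ and $\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$, both sides of \eqref{om} equal $a$, $2a^2$ and $4a^4b^3$ respectively. The statement is invariant under transposition. It therefore suffices to pass from an $n\times m$ matrix $W$ with $n\ge m-2$ to the $(n+2)\times m$ matrix $W'$ obtained by adding a top row $w=(w_1,\dots,w_m)$ and its reversal as bottom row. From the definition of $c$,
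\begin{equation}\label{cc}
\frac{c(W')}{c(W)}=\chi\prod_{j\le\ce{m/2}}w_j,\qquad
\chi=\begin{cases}1,&n\ge m-1,\\ C_1(W)\prod_jw_j,&n=m-2.\end{cases}
\end{equation}

\emph{Step 2: coordinates on transfer matrices.} The matrix $M(W)$ lies in the vector space $\mathcal M$ of upper triangular matrices with $M=M^*$. We use its distinct entries as linear coordinates, and label $M_{ij}$ by the unordered pair $\{i,m+1-j\}$.

Consider on $\mathcal M$ the functions $\Delta_r(K_i)$, where $i=m+2-2a$ and $1\le r\le i$. Such a minor involves only labels inside $[a,a+r-1]$. The label $\{a,a+r-1\}$ occurs exactly at its top-left and bottom-right corners. The derivative with respect to that coordinate is $2\Delta_{r-1}(K_{i-1})$ if $r\ge2$, and $1$ if $r=1$. So these functions form a triangular system, whose ordinary Jacobian is
\[
G(M)=\prod_{i\text{ an odd row}}\ \prod_{r\le i}2\Delta_r(K_i).
\]
If $n\ge m-1$, then $G(M(W))=O(P)$. If $n=m-2$, there is one further factor $2\Delta_{m-1}(K_{m-1})=2\Pi(W)/C_1(W)$. In all cases $G\ne0$, so the functions are local coordinates on $\mathcal M$ near $M(W)$.

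\emph{Step 3: adding two rows.} We have $M'=M(W')=HMH^*$, where $H_{ij}=w_i\cdots w_j$ for $i\le j$. Let $v_r(X)$ denote the top-right $r\times r$ minor of a matrix $X$, and put $v=(v_r(M))_{r\le m}$. We compute the ordinary Jacobian of
\[
(M,\log w)\mapsto(M',\log w)\mapsto(M',v)
\]
on $\mathcal M\times\R^m$. The first map is linear and triangular in $M$, with determinant
\[
\prod_{i\le j,\ i+j\le m+1}w_iw_j=\prod_jw_j^{m+1-j}\prod_{j\le\ce{m/2}}w_j .
\]
For the second, write $M=UM'U^*$. Here $U=H^{-1}$ has diagonal entries $1/w_j$ and superdiagonal entries $-1$. The minor $v_r(M)$ involves only the first $r$ rows of $U$, hence only $w_1,\dots,w_r$. Applying $-w_r\partial_{w_r}$ gives two equal terms, one from $U$ and one from $U^*$. In the first, row $r$ of $U$ is replaced by $e_r/w_r$, so the first $r$ rows become a triangular $r\times r$ block. Therefore
\[
-w_r\partial_{w_r}v_r(M)=\frac{2v_r(M'U^*)}{w_1\cdots w_r}=\frac{2v_r(HM)}{w_1\cdots w_r}.
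\]
The composite map thus has Jacobian $\prod_{j\le\ce{m/2}}w_j\prod_{r\le m}2v_r(HM)$.

\emph{Step 4: conclusion.} Write the coordinates of Step 2 as $(y,v)$ for $M$ and as $y'$ for $M'$. Since $v$ is unchanged by $(y,v,\log w)\mapsto(y',v)$, the ordinary Jacobian of $(y,\log w)\mapsto y'$ at fixed $v$ is
\begin{equation}\label{step}
\frac{G(M')}{G(M)}\prod_{j\le\ce{m/2}}w_j\prod_{r\le m}2v_r(HM).
\end{equation}
The even $\Delta_{ir}$ of $W$ consist of $y$, of $v_1,\dots,v_{n\wedge m}$, and of those in the higher even rows of $Q$. The even $\Delta_{ir}$ of $W'$ are the same, with $y'$ in place of $y$. The remaining $v_r$ are determined: $v_m=v_n$ if $n<m$, and $v_{m-1}=0$ if $n=m-2$, by \eqref{edge}. Hence \eqref{step} equals $\Omega(W')/\Omega(W)$.

The new odd row of $Q'$ has $\Delta_{n+1,r}=v_r(HM)$ for $r\le m\wedge(n+1)$. So the last product in \eqref{step} is $O(Q')/O(Q)$, times a further factor $2\det(HM)=2\Pi(W)\prod_jw_j$ if $n=m-2$. Together with Step 2 this gives
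\[
\frac{\Omega(W')}{\Omega(W)}=\frac{O(P')O(Q')}{O(P)O(Q)}\ \chi\prod_{j\le\ce{m/2}}w_j ,
\]
and \eqref{cc} completes the induction.
\end{proof}

\noindent{\bf Remark.} For $W=\left(\begin{smallmatrix}a&b&c\\c&b&a\end{smallmatrix}\right)$ the theorem gives $J=8(b+c)/(b+2c)$, which is not constant. The factor $\eta$ cannot be removed by a change of coordinates on the patterns. Take $n=m=3$, and let $y,y'$ be the top entries of $P,Q$. Then \eqref{cb} and Lemma \ref{rec} give
\[
\eta=x_3\Big(1+\sqrt{(1+x_2/y)(1+x_2/y')}+x_2/\sqrt{yy'}\Big).
\]
The image of $\eta^{-\delta}dw/w$ has density $2^{-4}\eta^{1-\delta}f(P)f(Q)$. For fixed $x$, this is a product of a function of $y$ and a function of $y'$ only when $\delta=1$.

\section{Doubly symmetric input matrix}\label{s5}

Now let $n=m$ and $q=\fl{n^2/4}$. We need the volume preserving property of \cite{boz} for persymmetric matrices, and give a short proof in our coordinates.

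\begin{lem}\label{per}
On persymmetric matrices the map $W\mapsto P$ has Jacobian $1$.
\end{lem}
\begin{proof}
By Lemma \ref{flip} we may use the chain of intervals $[s,n]$. The matrix $Y$ is symmetric. The map from $(\log w_{ab})_{a+b>n}$ to the entries $(Y_{b,n+1-a})_{a+b>n}$ is triangular with respect to $b-a$. Its diagonal term at $(a,b)$ is the weight of the path which goes down column $b$ to row $a$ and then right. Each vertex of column $j$ lies on exactly $j$ of these paths, so the determinant is $\prod_jC_j^j$.

By Lemma \ref{gauss}, $\Delta_r([s,n])=\det Y[s,\dots,s+r-1;1,\dots,r]$. These minors form a triangular system in their bottom-right entries, with diagonal terms $\Delta_{r-1}([s,n])$. Passing to their logarithms, the second determinant is $\prod_{s,r}\Delta_{r-1}([s,n])/\Delta_r([s,n])=\prod_jC_j^{-j}$.
\end{proof}

\begin{thm}\label{jd}
The map from doubly symmetric matrices to the even entries of $P$ is a diffeomorphism onto $(\R_{>0})^{q+n-k}$, with Jacobian
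\[
J'=\frac{2^{q+k/2}}{\eta(W)^{1/2}f(P)} .
\]
\end{thm}
\begin{proof}
Anti-transposition exchanges $P$ and $Q$. So the doubly symmetric matrices correspond to the pairs $(P,P)$ with $P$ a domino pattern.

On $\mathcal X$ take as coordinates $\log z$ for the even entries and $\log(z\sqrt{B/A})$ for the odd ones. This change has Jacobian $1$. The group $\{1,t,*,\circ\}$ now acts by signed permutations of coordinates on both the input and the output. At a doubly symmetric point, the derivative of gRSK therefore preserves the four isotypic subspaces. Let $d_1,d_t,d_*,d_\circ$ be its absolute determinants on them, computed with Euclidean volumes. Here $d_1$ belongs to the invariant subspace and $d_g$ to the non-trivial character with kernel $\{1,g\}$.

On a fixed subspace, Euclidean volume is coordinate volume multiplied by $\sqrt e$ for each orbit of $e$ coordinates that contributes a free coordinate. For $t$ and for $*$ these factors agree on input and output. Proposition \ref{chains} and Lemma \ref{per} thus give
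\[
d_1d_td_*d_\circ=1,\qquad d_1d_t=d_1d_*=1 .
\]
For $\circ$ the input has $N=2q$ orbits of size two and the output contributes no factor, so $d_1d_\circ=2^{-q}J$. It follows that $d_1^2=2^{-q}J$.

For the whole group, the input has $q-k$ orbits of size four and $2k$ of size two, while the output has $q-k$ of size two. Hence $d_1=2^{-(q+k)/2}J'$. So $J'^2=2^kJ$, and Theorem \ref{jc} gives the result.
\end{proof}

We also need a counterpart of \eqref{cb} for $\eta^{1/2}$. Let $R=\{n-k+1,\dots,n\}$, $E=\{2,4,\dots,2k\}$ and $V(W)=\prod_{i<j\le n-k}w_{ij}^{-1}$.

\begin{lem}\label{V}
If $W$ is symmetric, then $\det L(W)[R;E]=V(W)$. If $W$ is doubly symmetric, then $\eta^{1/2}=V\,(\Pi/D)^{1/4}$.
\end{lem}
\begin{proof}
Let $\widetilde M_{si}=M_{s,n+1-i}$. Since $\widetilde M(W)^t=\widetilde M(W^\circ)$, its Gauss decomposition is
\[
\widetilde M=L(W)\diag\big((-1)^{r-1}x_r\big)L(W^\circ)^t .
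\]
For symmetric $W$ we have $W^\circ=W^*$. So, by Lemma \ref{gauss}, $\widehat Y=Y-\widetilde M$ equals $2\sum_{r\in E}x_rL_r(W)L_r(W^*)^t$, where $L_r$ is the $r$th column of $L$. Thus, for $|S|=k$, we have $\det\widehat Y[S;R]=\gamma\det L(W)[S;E]$ with $\gamma$ independent of $S$.

By the reflection principle, $\widehat Y$ counts the paths of $Y$ which stay strictly above the diagonal. Hence $\det\widehat Y[R;R]=\eta$, and in particular $\gamma\ne0$. Taking $S=E$ shows that $\gamma=\det\widehat Y[E;R]$. This minor counts disjoint paths from $(1,2),\dots,(1,2k)$ to $(k,n),\dots,(1,n)$. Such a family has $kn-k(k+1)/2$ vertices, so it covers the set $\{i<j,\ i\le k\}$. It is unique, because the order of the paths on each line $i+j=\text{const}$ is fixed. Therefore $\gamma=\eta/V$, which proves the first claim.

For the second claim, the product of the entries above the diagonal is $\eta V^{-2}$, so $\Pi=D\eta^2V^{-4}$.
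\end{proof}

\section{A duplication formula and Whittaker measures}\label{s6}

Call $\lambda\in\R^h$ \emph{palindromic} if $\lambda_i=\lambda_{h+1-i}$ for all $i$. Let $\lambda^+$ be obtained by adding $\frac12$ to its last $\fl{h/2}$ coordinates.

\begin{lem}\label{aff}
For the centred chain, every minor formed from the last $\ell$ rows of $L(W)$ is an affine function of $1/z_{ir}$, for each odd entry $z_{ir}$ of $P$, when the other entries are fixed.
\end{lem}
\begin{proof}
Restrict all vectors to the last $\ell$ coordinates. Let $L^0,x^0$ refer to $K_{i-1}$ and $L',x'$ to $K_{i+1}$. Combining \eqref{left} and \eqref{right},
\[
L'_j=L^0_{j-1}+\frac{x^0_jL^0_j+x'_{j+1}L'_{j+1}}{z_{ij}},\qquad j\le i\wedge n,
\]
with the conventions of Lemma \ref{rec}. Solve this in decreasing order of $j$. The entry $z_{ir}$ occurs once, dividing a vector $u$ which does not depend on it. All vectors computed later, at this and at subsequent steps of the chain, are linear combinations of earlier ones and of unit vectors, with coefficients free of $z_{ir}$. The matrix therefore has the form $X+uc^t/z_{ir}$, with $X,u,c$ free of $z_{ir}$. Its minors are affine in $1/z_{ir}$.
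\end{proof}

\begin{lem}\label{avg}
Consider patterns of height $h$ with given even rows and with $e$ odd entries. Let $\widehat P$ be the domino pattern among them, and let $C_j(P)$ be the column products read from the centred chain. Suppose that $\lambda$ is palindromic, that $s=1$ if $h>p$, and that $g$ is affine in the reciprocal of each odd entry. Then
\[
\int g(P)\prod_jC_j(P)^{-\lambda^+_j}e^{-\F_s(P)}\prod_{\rm odd}\frac{dz}z
=\pi^{e/2}f(\widehat P)\,g(\widehat P)\prod_jC_j(\widehat P)^{-\lambda_j}e^{-\F_s(\widehat P)} .
\]
\end{lem}
\begin{proof}
The columns $a$ and $h+1-a$ added at steps $i$ and $i+1$ contribute $(\rho_{i+1}/\rho_{i-1})^{-\lambda_a}(\rho_i/\rho_{i+1})^{1/2}$. Each term of $\F_s$ contains at most one odd entry. So the integral splits into one-dimensional integrals, which are
\[
\int_0^\infty z^{1/2}e^{-A/z-Bz}\frac{dz}z=\sqrt{\frac\pi B}\,e^{-2\sqrt{AB}},\qquad
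\int_0^\infty z^{-1/2}e^{-A/z-Bz}\frac{dz}z=\sqrt{\frac\pi A}\,e^{-2\sqrt{AB}} .
\]
Their ratio is the value of $1/z$ at $z=\sqrt{A/B}$, where $A/z+Bz=2\sqrt{AB}$. The remaining factors are those in \eqref{f}.
\end{proof}

The log-gamma measures of \cite{osz}, on all matrices and on symmetric matrices respectively, are
\[
\nu_{a,b}=\prod_{i,j}w_{ij}^{-a_i-b_j}e^{-1/w_{ij}}\,\frac{dw}w,\qquad
\mu_{\lambda,\zeta}=D^{-\zeta}\prod_{i,j}w_{ij}^{-(\lambda_i+\lambda_j)/2}e^{-1/(2w_{ij})}\,\frac{dw}w .
\]
The products run over all entries of the matrix. For palindromic $\alpha,\beta$, let $\nu^c_\delta$ be the measure on centrosymmetric matrices whose density is $\eta^{-\delta}$ times that of $\nu_{\alpha,\beta}$. Let $\mu^d_\delta$ be the measure on doubly symmetric matrices whose density is $\eta^{-\delta/2}$ times that of $\mu_{\alpha,\zeta}$. We assume $\alpha_i+\beta_j>0$ in the first case, and $\alpha_i>0$, $\alpha_i+\zeta>0$ in the second.

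After normalization, distinct orbits of entries carry independent inverse gamma variables. For instance, under $\nu^c_0$ the variable $2/w_{ij}$ is Gamma$(2\alpha_i+2\beta_j)$, except that at a central entry $1/w_{ij}$ is Gamma$(\alpha_i+\beta_j)$. Passing to $\delta=1$ adds $1$ to the parameters in the north-east and south-west quadrants.

Let $\varepsilon(W)$ be the collection of the shapes of all central strips of $W$, that is, the even rows of $P$ and $Q$. For symmetric $W$ the two patterns have the same even rows.

\begin{thm}\label{dup}
Let $\delta\in\{0,1\}$.

{\rm(a)} Put $a_i=\alpha_i+\frac12\one_{i\le k}$ and $b=\beta^+$. Then
\[
\big(\eta^{1-\delta}\nu_{a,b}\big)\circ\varepsilon^{-1}=(2\sqrt\pi)^N\,\nu^c_\delta\circ\varepsilon^{-1}.
\]

{\rm(b)} For $n=m$,
\[
\Big(\big(V\textstyle\prod_{i<j}w_{ij}^{1/2}\big)^{1-\delta}\mu_{\alpha^+,\zeta}\Big)\circ\varepsilon^{-1}=2^{q+k/2}\pi^{q/2}\,\mu^d_\delta\circ\varepsilon^{-1}.
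\]
In each case, after normalization, the shape and in particular the partition function have the same law in the two models.
\end{thm}

For $\delta=0$, the model on the left of (a) has independent entries, and $1/w_{ij}$ has parameter
\begin{equation}\label{par}
\theta_{ij}=\alpha_i+\beta_j+\tfrac12\one\big\{\text{exactly one of }i\le k,\ j>m-\ell\text{ holds}\big\}.
\end{equation}
On the left of (b), the off-diagonal parameter is $\alpha_i+\alpha_j+\frac12$ if $i,j\le n-k$ or $i,j>n-k$, and $\alpha_i+\alpha_j$ otherwise. The diagonal parameters are $\alpha_i^++\zeta$. Comparing total masses recovers Legendre's duplication formula for the gamma function.

\begin{proof}
(a) By Proposition \ref{chains}, in the coordinates $(P,Q)$ the measure $\nu_{a,b}$ has density
\[
\prod_jC_j(P)^{-\beta_j^+}\prod_iC_i(Q)^{-\alpha_i^+}e^{-\E(P,Q)} .
\]
By \eqref{cb} and Lemma \ref{aff}, $\eta$ is affine in the reciprocal of each odd entry of $P$ and $Q$; if $n<m$, apply this to $W^*$. Integrate out the odd entries by Lemma \ref{avg}. The result is $\pi^{N/2}f(P)f(Q)\eta^{1-\delta}$ times the density of $\nu_{\alpha,\beta}$, evaluated at the centrosymmetric matrix with the given even rows. By Theorem \ref{jc}, $f(P)f(Q)\,dz/z=2^N\eta^{-1}dw/w$, which proves (a).

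(b) In the coordinates $P$, the measure $\mu_{\alpha^+,\zeta}$ has density $D^{-\zeta}\prod_jC_j(P)^{-\alpha_j^+}e^{-\F_{1/2}(P)}$. We have $\prod_{i<j}w_{ij}^{1/2}=(\Pi/D)^{1/4}$, and $\Pi,D$ are functions of the shape. By Lemmas \ref{V} and \ref{aff}, we may take $g=(V(\Pi/D)^{1/4})^{1-\delta}$ in Lemma \ref{avg}. Its value at the doubly symmetric matrix is $\eta^{(1-\delta)/2}$. Now apply Theorem \ref{jd}.
\end{proof}

Let $\Psi^{R,S}_{\lambda;s}$ be the integral \eqref{psi} with the factor $\det L[R;S]$ inserted. Here $L$ is the Laurent polynomial in the pattern which \eqref{right} produces along the chain $[1,1]\subset[1,2]\subset\cdots$.

\begin{cor}\label{wm}
Let $n\ge m$. The images of the four measures under the shape map have the following densities with respect to $\prod dx_i/x_i$:
\begin{align*}
\nu^c_1:&\quad (2\sqrt\pi)^{-N}\,\Psi_{\beta^+;0}(x)\,\Psi_{\alpha^+;1}(x),\\
\nu^c_0:&\quad (2\sqrt\pi)^{-N}\sum_{|S|=\ell}x_S\,\Psi^{R,S}_{\beta^+;0}(x)\,\Psi^{R',S}_{\alpha^+;1}(x),\\
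\mu^d_1:&\quad 2^{-q-k/2}\pi^{-q/2}\,D^{-\zeta}\,\Psi_{\alpha^+;1/2}(x),\\
\mu^d_0:&\quad 2^{-q}\pi^{-q/2}\,D^{-\zeta}\,x_E^{1/2}\,\Psi^{R,E}_{\alpha^+;1/2}(x).
\end{align*}
In the last two lines $n=m$, and $D$ is the function of $x$ given in Theorem \ref{osz}{\rm(b)}.
\end{cor}
\begin{proof}
Use Theorem \ref{dup}. Compute its left-hand sides by Proposition \ref{chains}, taking the chain $[1,1]\subset[1,2]\subset\cdots$ for both $W$ and $W^*$. Then insert \eqref{cb}, or Lemma \ref{V} together with $\Pi/D=4^kx_E^2$.
\end{proof}

The total mass of the second density is $(2\sqrt\pi)^{-N}\prod\Gamma(\theta_{ij})$. This identity resembles the non-spherical extension of Stade's formula by Ishii and Miyazaki \cite{im}. We do not identify our functions with theirs.

\section{Laplace transform of the centrosymmetric partition function}\label{s7}

Let $n\ge m\ge2$ and $\tau>0$. We write
\[
s_m(\lambda)=\frac1{(2\pi\sqrt{-1})^m\,m!}\prod_{i\ne j}\frac1{\Gamma(\lambda_i-\lambda_j)}
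\]
for the Sklyanin density. It is proved in \cite{cosz} and \cite[\S3]{osz} that, for $b_j<0<a_i$ and $a_i+b_j>0$,
\begin{equation}\label{L0}
\int e^{-\tau Z}d\nu_{a,b}=\int_{(\sqrt{-1}\R)^m}\tau^{\sum_j(b_j-\lambda_j)}\prod_{i,j\le m}\Gamma(\lambda_i-b_j)\prod_{i\le n,\,j\le m}\Gamma(a_i+\lambda_j)\,s_m(\lambda)\,d\lambda .
\end{equation}
By Theorem \ref{dup}, this formula, after a shift of contours, already covers $\delta=1$. We now treat $\delta=0$, which includes i.i.d.\ weights. Put
\[
(t_1,\dots,t_{m+n})=(b_1,\dots,b_m,1-a_1,\dots,1-a_n),\qquad F(t)=\prod_{j=1}^m(\lambda_j-t).
\]
With $\mathcal A=\{m-\ell+1,\dots,m+k\}$, define
\[
\mathcal S(\lambda)=\sum_{T\subset\mathcal A,\ |T|=k}\ \frac{\prod_{c\in T}F(t_c)}{\prod_{c\in T,\ c'\in\mathcal A\setminus T}(t_{c'}-t_c)} .
\]
This is a polynomial in $\lambda$ and $t$, so it is defined also when parameters coincide.

\begin{thm}\label{lap}
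Let $a,b$ be as in Theorem \ref{dup}{\rm(a)} and $\theta_{ij}$ as in \eqref{par}. Under the normalized measure $\nu^c_0$,
\[
\mathbb E\,e^{-\tau Z}=\int\tau^{\sum_j(b_j-\lambda_j)}\,\mathcal S(\lambda)\prod_{i,j\le m}\Gamma(\lambda_i-b_j)\prod_{i\le n,\,j\le m}\frac{\Gamma(a_i+\lambda_j-\one_{i\le k})}{\Gamma(\theta_{ij})}\,s_m(\lambda)\,d\lambda .
\]
Each $\lambda_j$ runs upward along a common vertical line to the right of all the $t_c$. The integral converges absolutely.
\end{thm}

The proof is guided by the theorem of Marsh and Rietsch \cite{mr} that Pl\"ucker coordinates on the mirror of a Grassmannian correspond to Schubert classes. We do not use that theorem. For a polynomial $g$ in the weights, set
\[
\langle g\rangle=\tau^{-\sum b_j}\int g\,e^{-\tau Z}d\nu_{a,b}.
\]
With $\mathcal H=\sum1/w_{ij}+\tau Z$ we have $\mathcal H^{-1}\le w_{ij}\le\mathcal H^{n+m-1}/\tau$. So $\langle g\rangle$ is an entire function of $t$, and the integrations by parts below have no boundary terms.

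Let $\pi_c$ exchange $t_c$ and $t_{c+1}$, and put $\partial_c=(t_c-t_{c+1})^{-1}(1-\pi_c)$. For $I\subset[1,m+n]$ with $|I|=n$, let $p_I$ be the total weight of families of disjoint paths from $\{(1,s):s\in I,\ s\le m\}$ to $\{(i,m):m+i\notin I\}$. It is a minor of $Y$.

\begin{lem}\label{dd}
Suppose $c+1\in I$ and $c\notin I$, and let $I'$ be obtained from $I$ by replacing $c+1$ with $c$. Then $\langle p_{I'}\rangle=\partial_c\langle p_I\rangle$.
\end{lem}
\begin{proof}
\emph{Case $c<m$.} Use a chain with $K_1=\{c\}$ and $K_2=\{c,c+1\}$. Let $z$ and $(y_1,y_2)$ be the first two rows of $P$. As a function of $z$, the density is proportional to
\[
z^{-b_c}(y_1y_2/z)^{-b_{c+1}}e^{-y_2/z-z/y_1},
\]
and $Z$ does not depend on $z$. Rows $c$ and $c+1$ of $L(K_2)$ are $(1,0)$ and $(y_2/z,1)$. By Lemmas \ref{rec} and \ref{gauss}, row $c+1$ of $Y$ minus $y_2/z$ times row $c$ is free of $z$, and so are all the other rows. Thus $p_I=p^0+(y_2/z)p_{I'}$, with $p^0$ and $p_{I'}$ free of $z$.

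The substitution $z\mapsto y_1y_2/z$ exchanges $b_c$ with $b_{c+1}$, and $y_2/z$ with $z/y_1$. Integration by parts in $\log z$ then gives
\[
(1-\pi_c)\langle p_I\rangle=\langle(y_2/z-z/y_1)\,p_{I'}\rangle=(b_c-b_{c+1})\langle p_{I'}\rangle .
\]

\emph{Case $c=m+i>m$.} Apply the same argument to $W^*$. The factor obtained is $a_{i+1}-a_i=t_c-t_{c+1}$.

\emph{Case $c=m$.} Put $u=w_{1m}$, $\theta=a_1+b_m$ and $\kappa=\tau\prod_{j<m}w_{1j}\prod_{i>1}w_{im}$. As a function of $u$, the density multiplied by $e^{-\tau Z}$ is proportional to $u^{-\theta}e^{-1/u-\kappa u}$. We have $p_I=p^0+up^1$ and $p_{I'}=up^0$, with $p^0,p^1$ free of $u$.

The operator $\pi_m$ multiplies the integrand of $\langle p_I\rangle$, including the power of $\tau$, by $(\kappa u^2)^{\theta-1}$. Substituting $u\mapsto1/(\kappa u)$ gives $\pi_m\langle p_I\rangle=\langle\kappa u^2p^0+up^1\rangle$. Integration by parts in $\log u$ yields
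\[
(1-\pi_m)\langle p_I\rangle=\langle(1-\kappa u^2)p^0\rangle=(\theta-1)\langle up^0\rangle ,
\]
and $\theta-1=t_m-t_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lap}]
By Theorem \ref{dup}(a), $\mathbb E\,e^{-\tau Z}=\tau^{\sum b_j}\langle\eta\rangle/\prod\Gamma(\theta_{ij})$. Formula \eqref{L0} can be written as
\begin{equation}\label{L1}
\langle1\rangle=\int\tau^{-\sum\lambda_j}\prod_{c=1}^{m+n}\prod_{j=1}^m\Gamma(\lambda_j-t_c)\ \prod_{c>m}F(t_c)\ s_m(\lambda)\,d\lambda,
\end{equation}
with contours to the right of all the $t_c$. Up to polynomial factors, the gamma functions decay like $e^{-\frac\pi2(m+n)\sum|\Im\lambda_j|}$, and $s_m$ grows at most like $e^{\pi(m-1)\sum|\Im\lambda_j|}$. Since $n\ge m$, the integral converges with any polynomial inserted, and the contours may be moved to the right. Both sides are therefore entire in $t$, and \eqref{L1} holds for all $t$.

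Start from $I=\{m+1,\dots,m+n\}$, for which $p_I=1$. Move each of $m+1,\dots,m+k$ in turn $\ell$ places to the left. The final set has sources $(1,m-\ell+1),\dots,(1,m)$ and sinks $(k-\ell+1,m),\dots,(k,m)$, so $p_I=\eta$. By Lemma \ref{dd}, $\langle\eta\rangle$ is obtained from $\langle1\rangle$ by the $k\ell$ divided differences along this reduced word.

In \eqref{L1} these operators act only on $g=\prod_{m<c\le m+k}F(t_c)$, because the other factors are symmetric in the variables $t_c$, $c\in\mathcal A$. The function $g$ is symmetric in the first $\ell$ and in the last $k$ of these variables. On such a function, the composite operator is the sum, over the cosets of $S_\ell\times S_k$ in $S_{\ell+k}$, of the permutations of
\[
g\Big/\prod_{m-\ell<c'\le m<c\le m+k}(t_{c'}-t_c).
\]
This is a standard consequence of the formula for the longest divided difference \cite[Ch.~II]{mac}. The sum is $\mathcal S(\lambda)$. Finally, absorb the factors $F(t_c)$ with $c>m+k$ into the gamma functions.
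\end{proof}

\begin{thebibliography}{99}

\bibitem{br} J. Baik and E. M. Rains. Algebraic aspects of increasing subsequences. \emph{Duke Math. J.} 109 (2001), 1--65.

\bibitem{bbc} G. Barraquand, A. Borodin and I. Corwin. Half-space Macdonald processes. \emph{Forum Math. Pi} 8 (2020).

\bibitem{bw} G. Barraquand and S. Wang. An identity in distribution between full-space and half-space log-gamma polymers. arXiv:2108.08737.

\bibitem{bk} A. Berenstein and A. N. Kirillov. Domino tableaux, Sch\"utzenberger involution, and the symmetric group action. arXiv:q-alg/9709010.

\bibitem{boz} E. Bisi, N. O'Connell and N. Zygouras. The geometric Burge correspondence and the partition function of polymer replicas. \emph{Selecta Math.} 27 (2021). arXiv:2001.09145.

\bibitem{bz} E. Bisi and N. Zygouras. Point-to-line polymers and orthogonal Whittaker functions. \emph{Trans. Amer. Math. Soc.} 371 (2019).

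\bibitem{cosz} I. Corwin, N. O'Connell, T. Sepp\"al\"ainen and N. Zygouras. Tropical combinatorics and Whittaker functions. \emph{Duke Math. J.} 163 (2014), 513--563.

\bibitem{ds} D. Dauvergne and F. Syed. Down-the-middle isometries for the Airy and KPZ sheets. arXiv:2609.26902.

\bibitem{fr} P. J. Forrester and E. M. Rains. Symmetrized models of last passage percolation and non-intersecting lattice paths. arXiv:0705.3925.

\bibitem{ims} T. Imamura, M. Mucciconi and T. Sasamoto. Solvable models in the KPZ class: approach through periodic and free boundary Schur measures. arXiv:2204.08420.

\bibitem{im} T. Ishii and T. Miyazaki. Calculus of archimedean Rankin--Selberg integrals with recurrence relations. arXiv:2006.04095.

\bibitem{ki} A. N. Kirillov. Introduction to tropical combinatorics. In \emph{Physics and Combinatorics 2000}, World Scientific, 2001, 82--150.

\bibitem{lou} Y. Lou. Invariance in half-space last passage percolation and directed polymers. arXiv:2610.37694.

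\bibitem{mac} I. G. Macdonald. \emph{Notes on Schubert Polynomials}. LaCIM, Montr\'eal, 1991.

\bibitem{mr} B. Marsh and K. Rietsch. The B-model connection and mirror symmetry for Grassmannians. arXiv:1307.1085.

\bibitem{nz} V.-L. Nguyen and N. Zygouras. Variants of geometric RSK, geometric PNG and the multipoint distribution of the log-gamma polymer. arXiv:1509.03515.

\bibitem{ny} M. Noumi and Y. Yamada. Tropical Robinson--Schensted--Knuth correspondence and birational Weyl group actions. \emph{Adv. Stud. Pure Math.} 40 (2004), 371--442.

\bibitem{osz} N. O'Connell, T. Sepp\"al\"ainen and N. Zygouras. Geometric RSK correspondence, Whittaker functions and symmetrized random polymers. \emph{Invent. Math.} 197 (2014), 361--416.

\bibitem{se} T. Sepp\"al\"ainen. Scaling for a one-dimensional directed polymer with boundary conditions. \emph{Ann. Probab.} 40 (2012), 19--73.

\bibitem{sw} M. Shimozono and D. E. White. A color-to-spin domino Schensted algorithm. \emph{Electron. J. Combin.} 8 (2001).

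\end{thebibliography}

\end{document}
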